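\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\intK}{\operatorname{int}K}

\begin{document}
\title{Portfolio choice with transaction costs on several assets\\ in the long horizon limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Merton problem with any number of correlated stocks and proportional transaction costs of any size. Borrowing and short sales are allowed. We show that the long horizon behavior is governed by a nonlinear eigenvalue problem with gradient constraints, and that the eigenvalue is simple. This gives a necessary and sufficient condition for the consumption problem to be well posed, extending a criterion known for one illiquid stock. It also gives a turnpike theorem: for all utilities with the same power behavior at infinity, optimal portfolios converge to a common limit as the horizon grows.
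\end{abstract}

\section{Introduction}
The classical papers of Davis and Norman \cite{DN} and Shreve and Soner \cite{SS} solve the Merton problem with proportional transaction costs provided that its value is finite. Exactly when this happens was determined much later, by Choi, S\^irbu and \v{Z}itkovi\'c \cite{CSZ} and by Hobson, Tse and Zhu \cite{HTZ1,HTZ2}. Their markets have one illiquid stock, and their criteria come from an ODE free boundary problem. The long horizon results of \cite{DL,DY,GGMS} likewise concern one stock, and the case of several assets is among the open problems in the survey \cite{GM}. In this work we settle both the well-posedness question and the long horizon question for any number of stocks.

Fix $p<1$ with $p\ne0$, and let $u(w)=w^p/p$. For a random variable $\xi\ge0$, the certainty equivalent is $\|\xi\|_p=(\E\xi^p)^{1/p}$, so that $\E u(\xi)=u(\|\xi\|_p)$. The model is described below. It has a solvency cone $K\subset\R^{n+1}$, a liquidation function $\ell$, and a set $\A(x)$ of admissible portfolio processes starting from $x\in K$. Let $\C$ be the class of concave, positively $1$-homogeneous functions on $K$ that lie between two positive multiples of $\ell$, and set
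$$
\T_t\phi(x)=\sup_{X\in\A(x)}\|\phi(X(t))\|_p,\qquad \phi\in\C .
$$
The eigenvalue problem is to find $\lambda\in\R$ and $v\in\C$ with
\begin{equation}\label{eig}
\T_tv=e^{\lambda t}v,\qquad t\ge0 .
\end{equation}
This is the integrated form, and the only form we use, of the PDE
$$
\max\Big\{\mathcal LV-p\lambda V,\ \max_{k\in K,\,|k|=1}(-k\cdot DV)\Big\}=0
$$
for $V=u(v)$, where $\mathcal L$ is the generator of an untraded portfolio. We write $p^+=\max\{p,0\}$ and $\beta=(1-p^+)/9$.

\begin{thm}\label{thm1}
There is exactly one $\lambda$ for which \eqref{eig} has a solution $v\in\C$, and this solution is unique up to a positive factor. The factor can be chosen so that
\begin{equation}\label{rate}
\sup_{\intK}\left|\frac{e^{-\lambda t}\,\T_t\ell}{v}-1\right|\le Ct^{-\beta},\qquad t\ge1 .
\end{equation}
\end{thm}

From now on $v$ is normalized by \eqref{rate}. The eigenvalue decides well-posedness, including the critical case.

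\begin{thm}\label{thm2}
Let $x\in\intK$ and $\delta\in\R$. The value $\sup\E\int_0^\infty e^{-\delta t}u(c(t))\,dt$ of the consumption problem started at $x$ is finite if and only if $\delta>p\lambda$.
\end{thm}

Corollary \ref{tri} turns this into explicit regimes for $\delta$. The eigenfunction gives the following turnpike theorem.

\begin{thm}\label{thm3}
Assume the interest rate is positive, and let $x\in\intK$. Let $U:[0,\infty)\to[-\infty,\infty)$ be nondecreasing with $U(w)/u(w)\to1$ as $w\to\infty$, and set $V_T(x)=\sup_{\A(x)}\E U(\ell(X(T)))$. Then
$$
\lim_{T\to\infty}e^{-p\lambda T}V_T(x)=u(v(x)).
$$
Moreover, there is a process $X^*$, depending on $x$ and $p$ but not on $U$, with the following property. If $X^T\in\A(x)$ attains $V_T(x)$ up to an error $o(e^{p\lambda T})$, then $X^T\to X^*$ in $dt\otimes d\PP$ measure on every bounded time interval.
\end{thm}

Our starting point is Hynd's extension of the Barles--Soner option pricing limit to several assets \cite{H1}; see also \cite{H2}. Hynd replaces the explicit ODE solution by an eigenvalue problem with gradient constraints. He uses convexity to confine the no-trade region to a bounded set, and obtains compactness from an extension formula that recovers the solution from its values on that set. Proposition \ref{ext} below is the analog of that formula for the solvency cone. The method of \cite{H1} identifies the eigenvalue but not the eigenfunction. Our main new step is Proposition \ref{ratio}, which proves simplicity even though $\mathcal L$ degenerates on every coordinate hyperplane.

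Earlier work on consumption with several illiquid stocks \cite{AMS,KK} relies on sufficient conditions for finiteness. Long run growth with several assets is studied in \cite{AST} for logarithmic utility, and an eigenvalue problem for two correlated assets is analyzed in \cite{CDJQ}. Recently, Jelito and Stettner \cite{JS} treated a risk-sensitive problem for portfolios in the simplex. Under additional hypotheses, they prove uniqueness for its Bellman equation when the risk parameter is nonpositive. Turnpike theorems without frictions are found in \cite{CH,DRB,GKRX}. To our knowledge, Theorems \ref{thm1} and \ref{thm2} are new for $n\ge2$, and Theorem \ref{thm3} is new even for $n=1$.

Section \ref{sec2} solves the eigenvalue problem. Section \ref{sec3} derives properties of $\lambda$ and proves Theorem \ref{thm2}, and Section \ref{sec4} proves Theorem \ref{thm3}. We first describe the model and outline the main argument.

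\medskip
{\bf The market model.} Let $W$ be an $n$-dimensional Brownian motion on Wiener space, with its augmented filtration $(\mathcal F_t)$. The bank account is $S_0(t)=e^{rt}$, and the stocks satisfy
$$
dS_i=S_i\Big(\mu_i\,dt+\sum_{j=1}^n\sigma_{ij}\,dW_j\Big),\qquad S_i(0)=1,\quad i=1,\dots,n,
$$
with $\sigma$ nonsingular. A position $x=(x_0,\dots,x_n)$ lists the money held in each asset, and $e_0$ is one unit of cash. Costs are described by a compact convex set $B\subset(0,\infty)^n$ with nonempty interior. The usual model, in which all trades pass through the bank, has $B=\prod_i[1-\epsilon_i^-,1+\epsilon_i^+]$. Put
$$
\Z=\{1\}\times B,\qquad \ell(x)=\min_{z\in\Z}z\cdot x,\qquad K=\{\ell\ge0\}.
$$
The dual cone $K^*$ consists of the nonnegative multiples of elements of $\Z$. We write $y\preceq x$ if $x-y\in K$, and $x\circ y$ for the entrywise product. Fix $\bar z$ in the relative interior of $\Z$. Then $\bar z\cdot x\ge c|x|$ on $K$. Throughout, $c$ and $C$ are positive constants that depend only on $p$ and the market unless stated otherwise.

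A strategy is an adapted c\`adl\`ag process $L$ with $L(0-)=0$ and increments in $K$. It has locally finite variation, and it generates the portfolio
$$
dX_i=X_i\,\frac{dS_i}{S_i}-dL_i,\qquad X(0-)=x .
$$
We say $X\in\A(x)$ if $X(t)\in K$ for all $t$. Portfolios can be added and multiplied by positive constants, and $\A(y)\subset\A(x)$ when $y\preceq x$. In the consumption problem, an additional amount $c(t)\,dt\ge0$ is withdrawn from the bank and $X$ must still remain in $K$.

Without costs, constant stock weights $\pi\in\R^n$ give certainty equivalent growth at the rate
$$
\gamma(\pi)=r+\pi\cdot(\mu-r\one)-\frac{1-p}{2}|\sigma^t\pi|^2 .
$$
Let $\pi^*$ be the maximizer and $\gamma^*=\gamma(\pi^*)=r+|\sigma^{-1}(\mu-r\one)|^2/(2(1-p))$.

\medskip
{\bf The long horizon limit.} Here is an informal outline of why two value functions $\Phi$ and $\Psi$ become proportional.

\smallskip\noindent{\bf Step 1.} Since $\gamma(\pi)\to-\infty$ as $|\pi|\to\infty$, highly leveraged positions are traded away at once. So the extreme values of $\Psi/\Phi$ are taken at positions of bounded leverage.

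\smallskip\noindent{\bf Step 2.} Start an optimal portfolio at each of these two positions. By concavity, a mixture of the two portfolios loses only a bounded factor, however long the horizon. So $u(\Phi)$ and $u(\Psi)$ are almost martingales along each mixture, and their bounded ratio has little volatility at most times.

\smallskip\noindent{\bf Step 3.} Small volatility means that $x_i\,\partial_i(\Psi/\Phi)$ is small for each $i$. A segment that is not contained in $\{x_i=0\}$ meets this hyperplane at most once. So $\Psi/\Phi$ is nearly constant on the segment joining the two portfolios, and its extreme values nearly agree.

\begin{rem}
We give no closed formula for $\lambda$ when $n\ge2$, but Theorem \ref{props}(i) computes it to within $C/t$ from a problem with horizon $t$. We do not claim that the exponent $\beta$ is sharp, and we do not treat logarithmic utility.
\end{rem}

\section{The eigenvalue problem}\label{sec2}
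Each $\phi\in\C$ is continuous, nonnegative and superadditive on $K$, and hence nondecreasing for $\preceq$. Since $\ell(x)e_0\preceq x\preceq C|x|e_0$,
\begin{equation}\label{crude}
\phi(e_0)\ell(x)\le\phi(x)\le C\phi(e_0)|x| .
\end{equation}
If $x\in\intK$ and $z$ belongs to the superdifferential $\partial\phi(x)$, then $z\cdot x=\phi(x)$ and $z\cdot y\ge\phi(y)$ for all $y\in K$. In particular, $z\in K^*$ and $z_0\ge\phi(e_0)$.

\begin{defn}
A function $\phi\in\C$ is a \emph{subsolution with eigenvalue} $\nu$ if $\T_t\phi\ge e^{\nu t}\phi$ for all $t\ge0$. It is a \emph{supersolution} if the reverse inequality holds. We let $\Sub$ denote the set of subsolutions with eigenvalue $r$.
\end{defn}

Liquidating and holding cash shows that $\ell\in\Sub$.

\subsection{Comparison}
Our upper bounds come from the standard comparison with a frictionless market whose prices lie within the bid-ask spread; see \cite{KS}.

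\begin{lem}\label{merton}
Let $z:[0,t]\to\Z$ be $C^1$, and let $\theta(s)=\sigma^{-1}\big(\mu_i-r+\dot z_i(s)/z_i(s)\big)_{1\le i\le n}$. For each $X\in\A(x)$,
$$
\|z(t)\cdot X(t)\|_p\le z(0)\cdot x\,\exp\int_0^t\Big(r+\frac{|\theta|^2}{2(1-p)}\Big)ds .
$$
Also, $\sup_{[0,t]}|X|$ and the variation of $L$ on $[0,t]$ are bounded in probability, uniformly over $\A(x)$.
\end{lem}

\begin{proof}
Let $N(s)=\exp(-rs-\int_0^s\theta\cdot dW-\frac12\int_0^s|\theta|^2)$. By It\^o's formula,
\begin{equation}\label{defl}
N(s)\,z(s)\cdot X(s)+\int_{[0,s]}Nz\cdot dL
\end{equation}
is a local martingale starting from $z(0)\cdot x$, and both terms are nonnegative. Thus $\E[N(t)z(t)\cdot X(t)]\le z(0)\cdot x$. The reverse H\"older inequality gives $\E[N(t)\xi]\ge\|N(t)\|_{p/(p-1)}\|\xi\|_p$ for $\xi\ge 0$. Computing the norm of the lognormal variable $N(t)$ yields the first claim. For the second, take $z\equiv\bar z$ and apply the maximal inequality to \eqref{defl}.
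\end{proof}

The functional $\|\cdot\|_p$ is superadditive, so $\T_t\phi$ is concave and homogeneous. Apply Lemma \ref{merton} with a constant $z$ proportional to an element of $\partial\phi(x)$ or, if $x\in\partial K$, with $z\cdot x=0$. This gives the upper bound in
\begin{equation}\label{upper}
e^{rt}\phi(e_0)\ell\le\T_t\phi\le e^{\gamma^*t}\phi ,
\end{equation}
and the lower bound comes from holding cash. So $\T_t$ maps $\C$ into $\C$. It also preserves order and commutes with multiplication by positive constants.

The dynamic programming principle $\T_{t+s}=\T_t\T_s$ holds for the usual reasons. One inequality follows by conditioning on $\mathcal F_t$. For the other, fix a countable dense subset of $\intK$ and an almost optimal strategy from each of its points. If $X(t)\in\intK$, trade at time $t$ to such a point $y\preceq X(t)$ with almost the same value of $\T_s\phi$, and follow its strategy. If $X(t)\in\partial K$, the value is zero anyway. It follows that $\T_t$ maps $\Sub$ into $\Sub$.

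We call $X$ \emph{safe} if $\ell(X)$ is bounded below by a positive constant on the time interval in question. For $x\in\intK$, replacing $X$ by $(1-\eta)X+\eta\ell(x)S_0e_0$ shows that safe portfolios suffice in the definition of $\T_t$. For safe $X\in\A(x)$, conditioning shows that
\begin{equation}\label{super}
t\mapsto u\big(\T_{T-t}\phi(X(t))\big)\ \text{ is a supermartingale on }[0,T].
\end{equation}
Hence $\|\T_{T-t}\phi(X(t))\|_p$ is nonincreasing in $t$ and is at most $\T_T\phi(x)$.

\begin{prop}\label{comp}
Let $\phi,\psi\in\C$ and $t>0$. If $\T_t\phi\ge e^{\nu t}\phi$ and $\T_t\psi\le e^{\nu't}\psi$, then $\nu\le\nu'$.
\end{prop}

\begin{proof}
Choose $a$ with $\phi\le a\psi$. Then $e^{k\nu t}\phi\le\T_{kt}\phi\le ae^{k\nu't}\psi$ for every integer $k\ge1$.
\end{proof}

\subsection{Uniform estimates}
\begin{prop}\label{harnack}
Every $\phi\in\Sub$ satisfies $\phi(e_0)\ell\le\phi\le C\phi(e_0)\ell$.
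\end{prop}

\begin{proof}
Given $z\in\Z$, apply Lemma \ref{merton} to the path $(1-s)z+s\bar z$, $0\le s\le1$. It gives $\|\bar z\cdot X(1)\|_p\le Cz\cdot x$, with $C$ independent of $z$. By \eqref{crude},
$$
e^r\phi(x)\le\T_1\phi(x)\le C\phi(e_0)\,z\cdot x .
$$
Now minimize over $z$.
\end{proof}

Let $K_R=\{y\in K:|y|\le R\,\ell(y)\}$ be the cone of positions with leverage at most $R$.

\begin{prop}\label{ext}
There is $R$, depending only on $p$ and the market, such that
$$
\phi(x)=\max\{\phi(y):y\in K_R,\ y\preceq x\},\qquad \phi\in\Sub,\ x\in K .
$$
\end{prop}

\begin{proof}
1. The inequality $\ge$ is monotonicity, and for $x\in\partial K$ we can take $y=0$. Let $x\in\intK$. For small $\eta>0$, let $y$ maximize $\phi(y)-\eta\bar z\cdot y$ over the compact set $\{0\preceq y\preceq x\}$. Then
$$
\phi(y)\ge\phi(x)-\eta\bar z\cdot x>0,
$$
so $y\in\intK$. Comparing $y$ with $y-sk$ for small $s>0$ gives $\max_{z\in\partial\phi(y)}(z-\eta\bar z)\cdot k\ge0$ for every $k\in K$. By the separation theorem, some $z\in\partial\phi(y)$ has $z-\eta\bar z\in K^*$. This $z$ is an interior point of $K^*$.

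2. Set $\pi_i=z_iy_i/\phi(y)$ for $1\le i\le n$, and define $\zeta$ by
$$
\zeta_0=0,\qquad \zeta_i=z_i\big((1-p)\sigma\sigma^t\pi-\mu+r\one\big)_i .
$$
For small $h$, the path $s\mapsto(z-(h-s)\zeta)/z_0$, $0\le s\le h$, lies in $\Z$, and it has $\theta=(1-p)\sigma^t\pi+O(h)$. Since $\phi$ lies below the linear function $z$, Lemma \ref{merton} gives
\begin{align*}
e^{rh}\phi(y)\le\T_h\phi(y)&\le(z-h\zeta)\cdot y\,\exp\Big(rh+\frac{1-p}{2}|\sigma^t\pi|^2h+O(h^2)\Big)\\
&=\phi(y)\big(1+\gamma(\pi)h+O(h^2)\big).
\end{align*}
Hence $\gamma(\pi)\ge r$, and so $|\pi|\le C$.

3. We have $z_i\ge cz_0\ge c\phi(e_0)$. Proposition \ref{harnack} then gives $|y_i|\le C\ell(y)$ for $i\ge1$, and the same bound follows for $y_0$. Thus $y\in K_R$ for a fixed $R$. Any cluster point of $y$ as $\eta\to0$ attains the maximum in the statement.
\end{proof}

\begin{cor}\label{attain}
If $\phi,\psi\in\Sub$, then the supremum and the infimum of $\psi/\phi$ over $\intK$ are attained on the compact set $K_R\cap\{\ell=1\}$.
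\end{cor}

\begin{proof}
Given $x\in\intK$, choose $y\in K_R$ with $y\preceq x$ and $\psi(y)=\psi(x)$. As $\phi(y)\le\phi(x)$, the ratio at $y$ is at least the ratio at $x$. For the infimum, exchange $\phi$ and $\psi$.
\end{proof}

\subsection{The ratio of two solutions}
Value functions are not known to be smooth here, so we use a version of It\^o's formula for concave functions that goes back to Bouleau \cite{Bo}.

\begin{lem}\label{ito}
Let $\phi\in\Sub$ and $\Phi_t=\T_{T-t}\phi$, and let $Y$ be a safe portfolio. There is a progressively measurable process $z$ such that $z(t)\in\partial\Phi_t(Y(t))$ for a.e.\ $(t,\omega)$ and
$$
\Phi_t(Y(t))-\int_0^t\sum_{i,j=1}^nz_iY_i\sigma_{ij}\,dW_j
$$
has finite variation on $[0,T]$.
\end{lem}

\begin{proof}
Trades decrease $\bar z\cdot Y$. After stopping, we may therefore assume that $Y$ stays in a compact convex subset of $\intK$. Near this set, $\Phi$ is Lipschitz in $x$ by concavity. It is Lipschitz in $t$ because $e^{rh}\Phi_t\le\Phi_{t-h}\le e^{\gamma^*h}\Phi_t$.

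Extend $\Phi$ to be constant in $t$ outside $[0,T]$, and let $\Phi^k$ be its mollifications in $(t,x)$. They are uniformly Lipschitz, concave in $x$ and nondecreasing for $\preceq$. By It\^o's formula,
$$
\Phi^k_t(Y(t))-\int_0^t\sum_{i,j}\partial_i\Phi^k_s(Y)\,Y_i\sigma_{ij}\,dW_j-C't
$$
is nonincreasing, with $C'$ independent of $k$. The processes $D\Phi^k_t(Y(t))$ are bounded. So suitable convex combinations of their tails converge, in $L^2(dt\otimes d\PP)$ and almost everywhere, to some $z$. All cluster points of $D\Phi^k_t(y)$ lie in the convex set $\partial\Phi_t(y)$, so $z(t)\in\partial\Phi_t(Y(t))$. The stochastic integrals converge uniformly in probability, and monotonicity passes to the limit.
\end{proof}

Now let $\phi,\psi\in\Sub$, and set $\Phi_t=\T_{T-t}\phi$ and $\Psi_t=\T_{T-t}\psi$. For $y\in\intK$, define
$$
\Delta_t(y)=\min\left\{\left|y\circ\Big(\frac{\tilde z}{\Psi_t(y)}-\frac{z}{\Phi_t(y)}\Big)\right|:z\in\partial\Phi_t(y),\ \tilde z\in\partial\Psi_t(y)\right\}.
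$$
This is a lower semicontinuous function of $(t,y)$.

\begin{lem}\label{diss}
Suppose $\phi\le\psi\le C_0\phi$. For every safe $Y\in\A(y)$,
$$
\E\int_0^T\Phi_t(Y(t))^p\,\Delta_t(Y(t))^2\,dt\le C\big(\Phi_0(y)^p+\E\,\Phi_T(Y(T))^p\big),
$$
where $C$ depends on $C_0$ but not on $T$.
\end{lem}

\begin{proof}
Let $A=\Phi_t(Y)^p$ and $\tilde A=\Psi_t(Y)^p$, and let $\Gamma=\Phi_0(y)^p+\E A(T)$. The ratio $\tilde A/A$ lies between two positive constants. By \eqref{super}, $A$ and $\tilde A$ are positive supermartingales if $p>0$, and bounded submartingales if $p<0$. In both cases, the monotone parts of their Doob--Meyer decompositions have expected variation at most $C\Gamma$. Also, $\E A(\tau)\le\Gamma$ for stopping times $\tau\le T$.

By Lemma \ref{ito}, their local martingale parts are $\int pA\,\sigma^t\pi\cdot dW$ and $\int p\tilde A\,\sigma^t\tilde\pi\cdot dW$. Here $\pi_i=z_iY_i/\Phi_t(Y)$ and $\tilde\pi_i=\tilde z_iY_i/\Psi_t(Y)$ for $1\le i\le n$, with supergradients $z$ and $\tilde z$.

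Apply It\^o's formula to the convex function $\tilde A^2/A$. Its first derivatives are bounded, its jump corrections are nonnegative, and its second order term is
$$
p^2\,\frac{\tilde A^2}{A}\,|\sigma^t(\tilde\pi-\pi)|^2\,dt .
$$
Localizing and taking expectations gives $\E\int_0^TA\,|\sigma^t(\tilde\pi-\pi)|^2dt\le C\Gamma$. Finally, the $n+1$ entries of $Y\circ(\tilde z/\Psi_t-z/\Phi_t)$ sum to zero, so $\Delta_t(Y)\le C|\sigma^t(\tilde\pi-\pi)|$.
\end{proof}

\begin{prop}\label{ratio}
Let $\phi,\psi\in\Sub$, and let $M(t)$ and $m(t)$ be the supremum and the infimum of $\T_t\psi/\T_t\phi$ over $\intK$. Then $M$ is nonincreasing, $m$ is nondecreasing, and
$$
M(t)-m(t)\le C\,m(0)\,t^{-\beta},\qquad t\ge1 .
$$
\end{prop}

\begin{proof}
1. Monotonicity follows from the order and scaling properties of $\T_t$. Normalize so that $m(0)=1$. Then $M(0)\le C$ by Proposition \ref{harnack}. Fix $\kappa\in(0,\frac12]$ and $N\ge0$, and set
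$$
T=\kappa^{-8},\qquad \Phi_t=\T_{N+T-t}\phi,\qquad \Psi_t=\T_{N+T-t}\psi,\qquad G_t=\Psi_t/\Phi_t .
$$
Write $m=m(N)$ and $M=M(N)$, so that $1\le m\le G_t\le M\le C$ for $0\le t\le T$. Let
$$
d=\big(M-M(N+T)\big)+\big(m(N+T)-m\big).
$$
By Corollary \ref{attain}, there are $x,x'\in K_R$ with
$$
G_0(x)=m(N+T),\qquad G_0(x')=M(N+T),\qquad \Phi_0(x)=\Phi_0(x')=1 .
$$
Proposition \ref{harnack} shows that $\ell(x)$ and $\ell(x')$ are comparable. As both points lie in $K_R$, we get $x'\preceq Cx$ and $x\preceq Cx'$.

2. Choose safe $X\in\A(x)$ and $X'\in\A(x')$ such that
\begin{equation}\label{near}
\|\Phi_t(X(t))\|_p\ge1-\kappa,\qquad \|\Psi_t(X'(t))\|_p\ge(1-\kappa)\Psi_0(x')
\end{equation}
at $t=T$. By \eqref{super}, these inequalities hold for all $t\le T$. For $0\le s\le1$, let
$$
Y^s=(1-s)X+sX',\qquad y^s=(1-s)x+sx' .
$$
Concavity, \eqref{near} and \eqref{super} give
\begin{equation}\label{size}
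c\le\|\Phi_t(Y^s(t))\|_p\le\Phi_0(y^s)\le C .
\end{equation}
Define the weight $w(t)=\Phi_t(Y^{1/2}(t))^p$, so that $c\le\E w(t)\le C$. For $\kappa\le s\le1-\kappa$ we have $2\kappa Y^{1/2}\preceq Y^s\preceq2Y^{1/2}$. Hence
\begin{equation}\label{weight}
\Phi_t(Y^s(t))^p\ge c\,\kappa^{p^+}w(t).
\end{equation}

3. We now estimate $G_t$ near the two ends of the segment. Since $y^\kappa\preceq(1+C\kappa)x$, \eqref{super} and \eqref{near} give
$$
\E\big[u(\Psi_t(Y^\kappa))-u(m\Phi_t(Y^\kappa))\big]\le u\big((1+C\kappa)m(N+T)\big)-u\big((1-\kappa)^2m\big)\le C(\kappa+d).
$$
In the same way,
$$
\E\big[u(M\Phi_t(Y^{1-\kappa}))-u(\Psi_t(Y^{1-\kappa}))\big]\le u\big((1+C\kappa)M\big)-u\big((1-\kappa)^2M(N+T)\big)\le C(\kappa+d).
$$
The quantities in brackets are at least $c\,\Phi_t^p\,(G_t-m)$ and $c\,\Phi_t^p\,(M-G_t)$, evaluated at $Y^\kappa$ and $Y^{1-\kappa}$ respectively. By \eqref{weight},
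\begin{equation}\label{ends}
\E\Big[w(t)\big(G_t(Y^\kappa)-m+M-G_t(Y^{1-\kappa})\big)\Big]\le C\kappa^{-p^+}(\kappa+d).
\end{equation}

4. Next we estimate $G_t$ along the segment. Fix $t$ and a sample path. The functions $s\mapsto\Phi_t(Y^s)$ and $s\mapsto\Psi_t(Y^s)$ are concave. So for a.e.\ $s\in[\kappa,1-\kappa]$, and for all supergradients $z$ and $\tilde z$ at $Y^s$,
\begin{equation}\label{deriv}
\partial_s\log G_t(Y^s)=\Big(\frac{\tilde z}{\Psi_t(Y^s)}-\frac{z}{\Phi_t(Y^s)}\Big)\cdot(X'-X).
\end{equation}
Both $z\cdot X$ and $z\cdot X'$ lie in $[0,\Phi_t(Y^s)/\kappa]$, and the corresponding bounds hold for $\tilde z$. Thus \eqref{deriv} is at most $2/\kappa$ in absolute value.

If $X'_i\ne X_i$, then $Y^s_i=(X'_i-X_i)(s-s_i)$ for some $s_i\in\R$. So \eqref{deriv} is also bounded by $\Delta_t(Y^s)\sum_i|s-s_i|^{-1}$, where the sum is over these indices. Use the first bound within distance $\kappa^2$ of some $s_i$, and the second bound elsewhere. This gives
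$$
|G_t(Y^{1-\kappa})-G_t(Y^\kappa)|\le C\kappa+\frac{C}{\kappa^2}\int_\kappa^{1-\kappa}\Delta_t(Y^s)\,ds .
$$
By Lemma \ref{diss}, \eqref{size} and \eqref{weight}, we have $\E\int_0^Tw\,\Delta_t(Y^s)^2dt\le C\kappa^{-p^+}$ for each $s\in[\kappa,1-\kappa]$. The Cauchy--Schwarz inequality now yields
\begin{equation}\label{middle}
\frac1T\int_0^T\E\big[w(t)\,|G_t(Y^{1-\kappa})-G_t(Y^\kappa)|\big]dt\le C\kappa+\frac{C}{\kappa^{5/2}\sqrt T}\le C\kappa .
\end{equation}

5. Average \eqref{ends} over $t$ and add \eqref{middle}. Since $\E w(t)\ge c$,
$$
M(N)-m(N)\le C\kappa^{-p^+}(\kappa+d).
$$
Take $N=jT$ for $0\le j<J=\lceil1/\kappa\rceil$. The corresponding numbers $d$ sum to at most $M(0)-m(0)\le C$, so one of them is at most $C\kappa$. By monotonicity,
$$
M(JT)-m(JT)\le C\kappa^{1-p^+}.
$$
As $JT\le2\kappa^{-9}$ and $\kappa\in(0,\frac12]$ is arbitrary, the claim follows.
\end{proof}

\subsection{Existence and simplicity}
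\begin{proof}[Proof of Theorem \ref{thm1}]
1. Give $\C$ the metric $\sup_{\intK}|\log(\psi/\phi)|$, for which each $\T_h$ is nonexpansive. The functions $\phi_t=\T_t\ell/\T_t\ell(e_0)$ belong to $\Sub$. They are concave and lie between $\ell$ and $C\ell$, so a sequence $\phi_{t_k}$ with $t_k\to\infty$ converges locally uniformly in $\intK$. By Corollary \ref{attain}, this sequence is Cauchy in the metric. Hence it converges in the metric to some $v\in\C$.

2. Apply Proposition \ref{ratio} to $\ell$ and $\T_h\ell$. It shows that $\T_h\phi_t/\phi_t$ converges uniformly to a constant $a(h)\in[e^{rh},e^{\gamma^*h}]$ as $t\to\infty$. Therefore $\T_hv=a(h)v$. The semigroup property gives $a(h+h')=a(h)a(h')$, and so $a(h)=e^{\lambda h}$ for some $\lambda\in[r,\gamma^*]$.

3. The eigenvalue is unique by Proposition \ref{comp}. As $\lambda\ge r$, every eigenfunction belongs to $\Sub$. Proposition \ref{ratio} applied to two eigenfunctions shows that their ratio is constant. Applied to $v$ and $\ell$, it gives \eqref{rate} after rescaling $v$.
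\end{proof}

\section{Properties of the eigenvalue}\label{sec3}
Let $\gamma_\infty=\max\{\gamma(0),\gamma(e_1),\dots,\gamma(e_n)\}$, where $e_1,\dots,e_n$ is the standard basis of $\R^n$. This is the best growth rate available by holding a single asset.

\begin{thm}\label{props}
(i) For every $t>0$,
$$
e^{\lambda t}=\max_{\phi\in\C}\,\inf_{\intK}\frac{\T_t\phi}{\phi}=\min_{\phi\in\C}\,\sup_{\intK}\frac{\T_t\phi}{\phi},
\qquad
0\le\lambda-\frac{\log\T_t\ell(e_0)}{t}\le\frac Ct .
$$
(ii) Enlarging $B$ does not increase $\lambda$.\\
(iii) $\gamma_\infty\le\lambda\le\gamma^*$, and $\lambda<\gamma^*$ unless $\gamma_\infty=\gamma^*$.\\
(iv) Let $B=[e^{-\epsilon},e^\epsilon]^n$. Then $\lambda\to\gamma^*$ as $\epsilon\to0$. If $p>0$, then $\lambda\to\gamma_\infty$ as $\epsilon\to\infty$.
\end{thm}

\begin{proof}
1. The minmax formulae follow by comparing $\phi$ with $v$ in Proposition \ref{comp}. Taking $\phi=\ell$ and using Proposition \ref{harnack} for $\T_t\ell$ gives the rest of (i). Enlarging $B$ decreases both $\ell$ and $\A(e_0)$, so (i) implies (ii). Buying and holding one asset gives $\lambda\ge\gamma_\infty$, and \eqref{upper} gives $\lambda\le\gamma^*$.

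2. Suppose $\gamma_\infty<\gamma^*=\lambda$. Then the vector $(1-\one\cdot\pi^*,\pi^*)$ has two nonzero entries, say with indices $i\ne j$. Choose $z,z'$ in the relative interior of $\Z$ with $z'_i/z_i\ne z'_j/z_j$, and let $\pi^z(x)=(z_kx_k/z\cdot x)_{1\le k\le n}$. No $x\in K\setminus\{0\}$ has $\pi^z(x)=\pi^{z'}(x)=\pi^*$. By compactness,
\begin{equation}\label{apart}
|\pi^z(x)-\pi^*|^2+|\pi^{z'}(x)-\pi^*|^2\ge c,\qquad x\in K\setminus\{0\}.
\end{equation}
Given $T$, take a safe $X\in\A(e_0)$ with $\|\ell(X(T))\|_p\ge ce^{\gamma^*T}$, and put $w(t)=e^{-\gamma^*t}z\cdot X(t)$. By It\^o's formula,
$$
u(w(t))+\frac{1-p}{2}\int_0^tw^p\,|\sigma^t(\pi^z(X)-\pi^*)|^2ds
$$
is a supermartingale. Hence $c\le\|w(t)\|_p\le1$ for $t\le T$, and the expectation of the integral is bounded independently of $T$. The same holds for $z'$, and $z'\cdot X$ is comparable to $z\cdot X$. Now \eqref{apart} gives $cT\le\E\int_0^Tw^pdt\le C$, which fails for large $T$. This proves (iii).

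3. For the limit $\epsilon\to0$, start from $e_0$ and invest the amounts $\pi^*_i$ in the stocks. Liquidate at time $h$, or earlier if some $|S_i-1|$ reaches a small fixed level. Without costs, this leaves a wealth $\xi\ge\frac12$ at time $h$, and $\|\xi\|_p=1+\gamma^*h+o(h)$ by It\^o's formula. Costs reduce the liquidation value by at most $C\epsilon$ throughout, with $C$ independent of $\epsilon$. So (i) gives
$$
\liminf_{\epsilon\to0}\lambda\ge h^{-1}\log(1+\gamma^*h+o(h)).
$$
Let $h\to0$.

4. Let $p>0$ and fix $t>0$. Set $\Sigma(s)=\sum_{j=0}^nS_j(s)$ and
$$
Z_i(s)=\frac{\E[\Sigma(t)^{p-1}S_i(t)\mid\mathcal F_s]}{S_i(s)},\qquad 0\le s\le t .
$$
The ratio $\Sigma(t)/\Sigma(s)$ is a convex combination of the returns $S_j(t)/S_j(s)$, which are independent of $\mathcal F_s$. So $Z_i(s)/\Sigma(s)^{p-1}$ lies between positive constants that depend on $t$ but not on $\epsilon$. Thus $Z(s)\in K^*$ for large $\epsilon$. Each $Z_iS_i$ is a martingale, so $Z\cdot X$ is a nonnegative supermartingale for every $X\in\A(x)$.

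As $\epsilon\to\infty$, the cone $K$ decreases to $[0,\infty)^{n+1}$. For large $\epsilon$ and all $x\in K$, it follows that
$$
\E[\Sigma(t)^{p-1}\,\one\cdot X(t)]\le Z(0)\cdot x\le2\,\E[\Sigma(t)^p]\ \one\cdot x .
$$
The reverse H\"older inequality gives $\|\one\cdot X(t)\|_p\le2\|\Sigma(t)\|_p\,\one\cdot x$. Iterating this bound and using $\ell(x)\le\one\cdot x$, we obtain
$$
e^{\lambda t}\le2\|\Sigma(t)\|_p\le2(n+1)^{1/p}e^{\gamma_\infty t}.
$$
Let $\epsilon\to\infty$ and then $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
1. Let $J$ be the value of the consumption problem. Since $\ell$ and $v$ are comparable,
$$
ce^{\lambda t}\ell\le\T_t\ell\le Ce^{\lambda t}\ell .
$$
Consider any admissible consumption plan with portfolio $X$. Saving instead of consuming gives the portfolio $X(t)+e_0\int_0^te^{r(t-s)}c(s)\,ds$, which belongs to $\A(x)$. Its liquidation value at time $k+1$ is at least $e^{-|r|}\int_k^{k+1}c(s)\,ds$. Hence
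$$
\Big\|\int_k^{k+1}c(s)\,ds\Big\|_p\le Ce^{\lambda k}\ell(x).
$$
The function $u$ is concave and has constant sign. By Jensen's inequality,
$$
J\le C_1\,u(\ell(x))\sum_{k\ge0}e^{(p\lambda-\delta)k}
$$
for some $C_1>0$ that may depend on $\delta$. So $J$ is finite if $p>0$ and $\delta>p\lambda$, while $J=-\infty$ if $p<0$ and $\delta\le p\lambda$.

2. For each $k\ge0$, choose $X^k\in\A(x)$ with $\|\ell(X^k(k))\|_p\ge\frac12\T_k\ell(x)$. Liquidate it at time $k$, and consume at the constant rate $e^{-|r|}\ell(X^k(k))$ during $[k,k+1)$. Combine these plans with weights $\alpha_k>0$ that sum to one. By \eqref{defl}, the weighted sum of their variations is almost surely locally finite, so the combined plan is admissible. Thus
$$
J\ge C_2\,u(\ell(x))\sum_{k\ge0}\alpha_k^p\,e^{(p\lambda-\delta)k}
$$
for some $C_2>0$. If $p>0$ and $\delta\le p\lambda$, take $\alpha_k$ proportional to $(k+1)^{-1/p}$ to get $J=\infty$. If $p<0$ and $\delta>p\lambda$, take $\alpha_k$ proportional to $(k+1)^{-2}$ to get $J>-\infty$.
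\end{proof}

Combining Theorems \ref{thm2} and \ref{props} extends the classification in \cite{CSZ,HTZ1} to several stocks.

\begin{cor}\label{tri}
Let $0<p<1$ and $B=[e^{-\epsilon},e^\epsilon]^n$.\\
(i) If $\delta\le p\gamma_\infty$, the value is infinite for every $\epsilon>0$.\\
(ii) If $\delta>p\gamma_\infty$ and $\delta\ge p\gamma^*$, the value is finite for every $\epsilon>0$.\\
(iii) If $p\gamma_\infty<\delta<p\gamma^*$, there is $\epsilon^*\in(0,\infty)$ such that the value is infinite for $\epsilon<\epsilon^*$ and finite for $\epsilon>\epsilon^*$.
\end{cor}

\section{Convergence of optimal portfolios}\label{sec4}
We first show that portfolios which are almost optimal for $v$ are close to each other. Strict concavity of $u$ only controls their values, since $v$ is affine along trading directions. The noise in the prices is what allows us to pass from values to positions.

\begin{lem}\label{stable}
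Let $x\in\intK$, $t_0>0$ and $\varepsilon>0$. There is $\eta>0$ with the following property. If $X,X'\in\A(x)$ are safe, and $\|v(X(t_0))\|_p$ and $\|v(X'(t_0))\|_p$ are both at least $(1-\eta)e^{\lambda t_0}v(x)$, then
$$
\int_0^{t_0}\PP\big(|X(t)-X'(t)|>\varepsilon\big)\,dt<\varepsilon .
$$
\end{lem}

\begin{proof}
1. Constants in this proof may depend on $x$ and $t_0$. Let $Y=(X+X')/2$, $D=X-X'$ and $h=\sqrt\eta$. Fix $t\le t_0-h$, and let $z$ be the element of least norm in $\partial v(Y(t))$. It is $\mathcal F_t$-measurable. Its entries lie between positive constants, because $z_0\ge v(e_0)$ and $z_0\ell(Y(t))\le v(Y(t))$. Put
$$
a=e^{-\lambda(t+h)}v(X(t+h)),\quad a'=e^{-\lambda(t+h)}v(X'(t+h)),\quad b=e^{-\lambda(t+h)}z\cdot Y(t+h).
$$
Since $v$ lies below the linear function $z$, we have $2b\ge a+a'$ and
\begin{equation}\label{gap}
|z\cdot D(t+h)|\le C\big(2b-a-a'+|a-a'|\big).
\end{equation}
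By \eqref{super} and concavity, the certainty equivalents of $a$, $a'$ and $(a+a')/2$ all lie between $(1-\eta)v(x)$ and $v(x)$. Lemma \ref{merton}, applied conditionally on $\mathcal F_t$, gives $\|b\|_p\le e^{(\gamma^*-\lambda)h}v(x)$. Therefore
\begin{equation}\label{two}
\E\Big[2u\big(\tfrac{a+a'}2\big)-u(a)-u(a')\Big]\le C\eta,\qquad
\E\Big[u(b)-u\big(\tfrac{a+a'}2\big)\Big]\le Ch ,
\end{equation}
and both integrands are nonnegative.

2. Let $E_\Lambda$ be the event on which $|X|$, $|X'|$, all $S_i$ and $1/S_i$, and the variations of $L$ and $L'$ are at most $\Lambda$ on $[0,t_0]$. By Lemma \ref{merton}, $\PP(E_\Lambda^c)\to0$ as $\Lambda\to\infty$, uniformly in $X$ and $X'$. On bounded intervals, $u'$ and $-u''$ are bounded below by positive constants. So \eqref{gap} and \eqref{two} give
$$
\E\big[1_{E_\Lambda}|z\cdot D(t+h)|\big]\le C_\Lambda h .
$$
Let $\rho_i=S_i(t+h)/S_i(t)$ for $0\le i\le n$. On $E_\Lambda$, the difference $D(t+h)-\rho\circ D(t)$ is bounded by $\Lambda^2$ times the total variation of $L$ and $L'$ on $(t,t+h]$. Integrating in $t$ gives
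\begin{equation}\label{small}
\int_0^{t_0-h}\E\big[1_{E_\Lambda}|\rho\cdot(z\circ D(t))|\big]dt\le C_\Lambda h .
\end{equation}

3. For $q\in\R^{n+1}$, let $\hat q=q\circ\E\rho$. Entrywise powers of $\sigma\sigma^t$ are positive semidefinite, so
$$
\E(\rho\cdot q)^2=(\one\cdot\hat q)^2+\sum_{i,j\ge1}\hat q_i\hat q_j\big(e^{h(\sigma\sigma^t)_{ij}}-1\big)\ge c\big((\one\cdot\hat q)^2+h|q|^2\big).
$$
Also, $\E(\rho\cdot q)^4\le C((\one\cdot\hat q)^4+h^2|q|^4)$. The Paley--Zygmund inequality gives $\PP(|\rho\cdot q|\ge c\sqrt h\,|q|)\ge c$. Since $\rho$ is independent of $\mathcal F_t$, we may use this with $q=z\circ D(t)$ to get
$$
\PP(|D(t)|>\varepsilon)\le C\,\PP\big(|\rho\cdot(z\circ D(t))|\ge c\varepsilon\sqrt h\big).
$$
Together with \eqref{small}, this yields
$$
\int_0^{t_0}\PP(|D(t)|>\varepsilon)\,dt\le h+C\,\PP(E_\Lambda^c)+\frac{C_\Lambda\sqrt h}{\varepsilon}.
$$
Choose $\Lambda$ large and then $\eta$ small.
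\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
1. Fix $\eta\in(0,1)$, and choose $w_\eta>0$ such that
$$
u((1-\eta)w)\le U(w)\le u((1+\eta)w)\qquad\text{for } w\ge w_\eta .
$$
For $X\in\A(x)$, the portfolio $(1-\eta)X+\eta\ell(x)S_0e_0$ has liquidation value at least $\eta\ell(x)e^{rT}$ at time $T$. As $r>0$, this exceeds $w_\eta$ for large $T$. Hence
$$
V_T(x)\ge u\big((1-\eta)^2\,\T_T\ell(x)\big).
$$

2. For $X\in\A(x)$, define
$$
\tilde X(t)=\frac{X(t)+w_\eta e^{-r(T-t)}e_0}{1+\eta}.
$$
For large $T$, its initial position is $\preceq x$, so $\tilde X$ is a safe element of $\A(x)$. Since $U$ is nondecreasing,
$$
U(\ell(X(T)))\le U\big(\ell(X(T))+w_\eta\big)\le u\big((1+\eta)^2\ell(\tilde X(T))\big).
$$
Fix $t_0>0$. By \eqref{super} and \eqref{rate}, for all large $T$ and all $X\in\A(x)$,
\begin{equation}\label{last}
\E U(\ell(X(T)))\le u\Big((1+\eta)^3e^{\lambda(T-t_0)}\|v(\tilde X(t_0))\|_p\Big)\le u\big((1+\eta)^3e^{\lambda T}v(x)\big).
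\end{equation}
Combining this with step 1 and \eqref{rate}, and letting $\eta\to0$, gives $e^{-p\lambda T}V_T(x)\to u(v(x))$.

3. Let $X^T$ be as in the statement. For large $T$, step 2 shows that the left side of \eqref{last} with $X=X^T$ is at least $u((1+\eta)^{-1}e^{\lambda T}v(x))$. So
$$
\|v(\tilde X^T(t_0))\|_p\ge(1+\eta)^{-4}e^{\lambda t_0}v(x).
$$
On $[0,t_0]$ we also have
$$
|\tilde X^T-X^T|\le\eta|X^T|+w_\eta e^{-r(T-t_0)},
$$
and $\sup_{[0,t_0]}|X^T|$ is bounded in probability. Since $\eta$ is arbitrary, Lemma \ref{stable} shows that $X^T$ is Cauchy in $dt\otimes d\PP$ measure on $[0,t_0]$ as $T\to\infty$.

The same argument applies to two such families, possibly for different utilities, and shows that their difference tends to zero in measure. Hence all of them converge to one limit $X^*$.
\end{proof}

\end{document}
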